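# The competitive window of a limit order book with market makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stigler–Luckock order book with market makers, who join the best bid and the best ask at rate $\rho$. Peržina and Swart predicted that when $\rho$ is below the Walrasian volume of trade $V_W$, the quotes keep oscillating over an explicit interval, the competitive window. We prove this for all continuous, strictly monotone demand and supply functions that cross, and identify the long-run distribution of the quotes. For $\rho=0$ the proof also gives the threshold formula conjectured by Swart for general continuous demand and supply. We extend Swart's criterion for positive recurrence to $\rho>0$. Finally, we show that at $\rho=V_W$ the quotes approach the Walrasian price with exponent $\min(1/2,r,1/r)$, where $r$ is the ratio of the absolute slopes of supply and demand at that price.

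## 1. Introduction

In a limit order book, an order that cannot trade on arrival waits until a counterparty accepts its price. Stochastic models of this mechanism are surveyed by Gould et al. [2]. One of the simplest is due to Stigler [6] and Luckock [4]: unit orders arrive with independent prices and are never cancelled. In this model the quotes do not settle where supply meets demand. They keep moving over an interval, which Luckock computed under an assumption of stationarity.

Yudovina [8] proved that the ends of this interval are deterministic. Kelly and Yudovina [3] proved that they take the predicted values when the price densities are bounded above and below. Swart [7] characterized positive recurrence of the model with market orders, simplified Luckock's formula, and conjectured that it gives the thresholds for all continuous demand and supply functions. Peržina and Swart [5] then added market makers, and asked how active they must be to close the spread. They proved that the quotes converge when the rate $\rho$ of market makers is at least $V_W$. For $0<\rho<V_W$ they derived the equations that an invariant law would have to satisfy, and used these and simulations to predict the window. To our knowledge, the prediction had not been proved for any $\rho>0$.

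We prove the prediction, and so show that $V_W$ is exactly the amount of market making that is needed. We also determine how fast prices converge at $\rho=V_W$. The main obstacle is that market makers destroy the monotone coupling of order books used in [3, 8]; see Remark 2.1. We show that the long-run fractions of time that the quotes spend on either side of a price still obey a monotone system of inequalities. A conservation law then forces the extreme solutions of this system to have the same window.

### 1.1. Basic notation

We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. For a continuous monotone function $f$, the associated positive Stieltjes measure is $|df|$. Processes are right-continuous, and $\langle M\rangle$ is the predictable quadratic variation of a martingale $M$. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

## 2. Model

Prices lie in a bounded open interval $I=(I_-,I_+)$. The *demand* $\lambda_-$ and *supply* $\lambda_+$ are continuous nonnegative functions on $\bar I$, respectively nonincreasing and nondecreasing.

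The book at time $t$ consists of finite counting measures $B_t$ (bids) and $A_t$ (asks) on $I$, with every bid strictly below every ask. The initial book is arbitrary. We write $\beta_t$ for the highest bid and $\alpha_t$ for the lowest ask, with $\beta_t=I_-$ if there are no bids and $\alpha_t=I_+$ if there are no asks.

Three independent Poisson streams act on the book.

1. Buy orders with limit price at least $x\in I$ arrive at rate $\lambda_-(x)$. Among them are market orders, which have limit $I_+$ and rate $\lambda_-(I_+)$. A buy order removes one ask at price $\alpha_{t-}$ if there is an ask at or below its limit. Otherwise it joins the book as a bid, or is discarded if it is a market order.
2. Sell orders with limit price at most $x$ arrive at rate $\lambda_+(x)$, and behave symmetrically.
3. Market makers arrive at rate $\rho\ge0$. Each adds a bid at $\beta_{t-}$ if there are bids, and an ask at $\alpha_{t-}$ if there are asks.

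This is the model of [5]. Throughout, we put
$$p=\lambda_+-\rho,\qquad q=\lambda_--\rho,\qquad \Lambda=\lambda_-(I_-)+\lambda_+(I_+)+\rho .$$
Thus $p(x)$ is the net rate at which a highest bid at $x$ is depleted, and $q(x)$ is the corresponding rate for asks. Either may be negative. Reflecting the price axis exchanges bids with asks and $p$ with $q$, and we often use this symmetry.

We will work with the occupation times
$$\mu_t(x)=\int_0^t\mathbf 1\{\beta_s\le x\}\,ds,\qquad \nu_t(x)=\int_0^t\mathbf 1\{\alpha_s\ge x\}\,ds .$$

Except in Theorem 3.2, we assume that demand and supply cross:

**(W)** There is $x_W\in I$ such that $V_W:=\lambda_-(x_W)=\lambda_+(x_W)<\min\{\lambda_-(I_-),\lambda_+(I_+)\}$.

**Remark 2.1.** When $\rho=0$, two books with the same arrivals that differ by one order never differ by more [8]. This fails for $\rho>0$. If $x<y$, one market maker turns the bid lists $(x)$ and $(x,y)$ into $(x,x)$ and $(x,y,y)$. These differ by three orders, and neither contains the other.

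## 3. Results

Suppose $\rho<V_W$, and put $v_0=V_W-\rho$. Let $K=(K_-,K_+)$ be the interval of prices in $I$ at which both $p$ and $q$ are positive. For $u>0$ define
$$x_b(u)=\sup\big(\{K_-\}\cup\{x\in K:q(x)\ge u\}\big),\qquad x_a(u)=\inf\big(\{K_+\}\cup\{x\in K:p(x)\ge u\}\big).$$
With the convention $1/0=\infty$, let
$$\Phi(v)=\int_{v_0}^v\left(\frac1{p(x_b(u))}+\frac1{q(x_a(u))}\right)\frac{du}{u^2},\qquad v_*=\sup\{v\ge v_0:\Phi(v)\le v_0^{-2}\}.$$
Set $\kappa_b=x_b(v_*)$ and $\kappa_a=x_a(v_*)$. When these points lie in $K$, this is Swart's formula for the window with $\lambda_\pm$ replaced by $\lambda_\pm-\rho$, as predicted in [5].

**Theorem 3.1.** *Assume (W) and $0\le\rho<V_W$. Suppose that either $\lambda_\pm$ are strictly monotone, or $\lambda_\pm>\rho$ on $I$. Then, almost surely,*
$$\limsup_{t\to\infty}\lambda_-(\beta_t)=\lambda_-(\kappa_b),\qquad \limsup_{t\to\infty}\lambda_+(\alpha_t)=\lambda_+(\kappa_a).\tag{3.1}$$
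*In the strictly monotone case we have $\kappa_b<x_W<\kappa_a$, and the following also hold almost surely.*

*(i) Both quotes range over the whole window:*
$$\liminf\beta_t=\liminf\alpha_t=\kappa_b,\qquad \limsup\beta_t=\limsup\alpha_t=\kappa_a .$$

*(ii) Unless $p(\kappa_b)=q(\kappa_a)=0$, the functions $\mu_t/t$ and $\nu_t/t$ converge pointwise on $(\kappa_b,\kappa_a)$ to deterministic limits satisfying*
$$p\,d\mu=-\nu\,dq,\qquad q\,d\nu=-\mu\,dp,\qquad \mu(\kappa_a-)=\nu(\kappa_b+)=1.\tag{3.2}$$
*If $\kappa_b,\kappa_a\in K$, these limits are*
$$\mu(x)=v_*q(x)\int_{\kappa_b}^x\frac{|dq|}{pq^2},\qquad \nu(x)=v_*p(x)\int_x^{\kappa_a}\frac{dp}{p^2q}.$$

The proof is in Section 6. Equation (3.2) is Luckock's equation, in the form derived in [5] for invariant laws.

For $\rho=0$, Swart [7, Section 1.6] conjectured that the extreme values in (3.1) equal $\min(v_*,V_{\max})$, where $V_{\max}=\min\{\lambda_-(I_-),\lambda_+(I_+)\}$. Theorem 3.1 confirms this when $v_*\le V_{\max}$, which always holds in the absence of market orders. In general the truncation must be made on each side separately: the two values are $\min\{v_*,\lambda_-(I_-)\}$ and $\min\{v_*,\lambda_+(I_+)\}$.

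Call the model *positive recurrent* if, started from the empty book, it returns to the empty book in finite expected time. The next result extends [7, Theorem 3] to $\rho>0$, and is proved in Section 7.

**Theorem 3.2.** *Suppose that $\lambda_\pm>\rho$ on $\bar I$, and that $\lambda_\pm$ are not both constant. The model is positive recurrent if and only if both of the numbers*
$$\epsilon_b=\frac1{q(I_+)}-q(I_-)\int_I\frac{|dq|}{pq^2},\qquad \epsilon_a=\frac1{p(I_-)}-p(I_+)\int_I\frac{dp}{p^2q}$$
*are positive.*

At $\rho=V_W$ the quotes converge to $x_W$ [5]. Our last result, proved in Section 8, gives the rate.

**Theorem 3.3.** *Assume (W) and $\rho=V_W$. Suppose that $\lambda_\pm$ are strictly monotone, and differentiable at $x_W$ with $\sigma_\pm=|\lambda_\pm'(x_W)|>0$. Let $D_t=\max(|\alpha_t-x_W|,|\beta_t-x_W|)$. Then, almost surely,*
$$\limsup_{t\to\infty}\frac{\log D_t}{\log t}=-\min\left(\frac12,\ \frac{\sigma_+}{\sigma_-},\ \frac{\sigma_-}{\sigma_+}\right).$$

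Thus convergence is slower than $t^{-1/2}$ as soon as one slope is more than twice the other. The change of behaviour at ratio $1/2$ resembles the one in Friedman's urn [1].

## 4. Balance equations

We begin by counting the orders that enter and leave a range of prices. Such balances were used in equilibrium in [4, 5], for limit points of occupation times in [8], and with weights in [7].

For a bounded Borel function $w$ on $I$, write $B_t[w]=\int w\,dB_t$ and $A_t[w]=\int w\,dA_t$. Set $w(I_\pm)=0$.

**Lemma 4.1.** *We have*
$$\begin{aligned}B_t[w]&=B_0[w]+\int_I w\,\nu_t\,|dq|-\int_0^t(wp)(\beta_s)\,ds+M^b_t[w],\\ A_t[w]&=A_0[w]+\int_I w\,\mu_t\,dp-\int_0^t(wq)(\alpha_s)\,ds+M^a_t[w],\end{aligned}\tag{4.1}$$
*where $M^b[w]$ is a martingale with*
$$\langle M^b[w]\rangle_t=\int_I w^2\nu_t\,|dq|+\int_0^t w(\beta_s)^2(\lambda_+(\beta_s)+\rho)\,ds\le\Lambda\|w\|_\infty^2t,\tag{4.2}$$
*and symmetrically for $M^a[w]$. Either martingale $M$ satisfies $M_t/t\to0$ almost surely. If $\|w\|_\infty\le1$, $0<u\le1$ and $h>0$, then*
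$$\mathbb P\big(|M_t|>h+u\langle M\rangle_t\text{ for some }t\big)\le2e^{-uh}.\tag{4.3}$$

*Proof.* New bids join at prices $x<\alpha_t$ with intensity $|dq|(x)$. When there are bids, one is added at $\beta_t$ at rate $\rho$ and one is removed at rate $\lambda_+(\beta_t)$. Compensating these jumps gives (4.1) and (4.2), and the strong law for martingales gives $M_t/t\to0$.

Since $e^z\le1+z+z^2$ for $|z|\le1$, the processes $\exp(\pm uM_t-u^2\langle M\rangle_t)$ are supermartingales. The maximal inequality gives (4.3). ∎

Let $\underline\mu(x)$ and $\overline\mu(x)$ be the lower and upper limits of $\mu_t(x)/t$, and define $\underline\nu,\overline\nu$ in the same way. These are monotone functions of $x$, which for now may be random.

**Lemma 4.2.** *Almost surely, the following holds for all rationals $y<z$ in $I$ with $q(y)>q(z)$. If $\underline\nu(z)>0$, and either $p(z)\le0$ or $\overline\mu(z)=0$, then $\beta_t>y$ for all large $t$.*

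*Proof.* By (4.1),
$$B_t((y,z])\ge(q(y)-q(z))\,\nu_t(z)-p(z)^+\mu_t(z)+o(t),$$
and the right-hand side tends to infinity. ∎

**Lemma 4.3.** *Almost surely, for every $x\in I$ with $p(x)>0$,*
$$\Big(1-\int_x^{I_+}\overline\nu\,\frac{|dq|}p\Big)^+\le\underline\mu(x)\le\overline\mu(x)\le\Big(1-\int_x^{I_+}\underline\nu\,\frac{|dq|}p\Big)^+,$$
*and for every $x\in I$ with $q(x)>0$,*
$$\Big(1-\int_{I_-}^x\overline\mu\,\frac{dp}q\Big)^+\le\underline\nu(x)\le\overline\nu(x)\le\Big(1-\int_{I_-}^x\underline\mu\,\frac{dp}q\Big)^+.$$

*Proof.* We prove the first line. Its outer terms are continuous in $x$ and its inner terms are monotone, so it suffices to treat rational $x$.

Take $w=\mathbf 1_{(x,I_+)}/p$. In queueing terms, $B_t[w]$ is the workload above $x$. By (4.1),
$$B_t[w]=\mu_t(x)-t+\int_x^{I_+}\nu_t\,\frac{|dq|}p+o(t).$$
The left-hand side is nonnegative, so the reverse Fatou lemma gives the lower bound.

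Call the claimed upper bound $m$, and fix $\epsilon>0$. If $\beta_s\le x$ then $B_s[w]=0$. By Fatou's lemma, there is therefore a time $s_0$ such that $\mu_s(x)\le(m+\epsilon)s$ whenever $s\ge s_0$ and $\beta_s\le x$. The function $s\mapsto\mu_s(x)$ is continuous and increases only while $\beta_s\le x$. Hence $\mu_t(x)\le\max\{s_0,(m+\epsilon)t\}$ for all $t$. ∎

Lemma 4.3 gives no direct control of bids at prices where market makers replenish them faster than they are executed. The next lemma shows that the highest bid eventually leaves such prices. When $\rho=V_W$ we put $K_-=K_+=x_W$.

**Lemma 4.4.** *Assume (W), $\rho\le V_W$, and that $\lambda_\pm$ are strictly monotone. Then $\liminf\beta_t\ge K_-$ and $\limsup\alpha_t\le K_+$ almost surely.*

*Proof.* Suppose $\xi=\liminf\beta_t<K_-$. Then $\overline\mu=0$ on $(I_-,\xi)$. For $z\in(\xi,K_-)$ we have $p(z)\le0<q(z)$, and Lemma 4.3 gives
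$$\underline\nu(z)\ge1-\frac{p(z)-p(\xi)}{q(z)}.$$
This is positive for $z$ close to $\xi$. Choose such a rational $z$, and a rational $y\in(\xi,z)$. Lemma 4.2 gives $\beta_t>y$ eventually, a contradiction. The second claim is symmetric. ∎

## 5. A fixed-point problem

In this section and the next we assume the hypotheses of Theorem 3.1. For Borel $f:K\to[0,1]$ and $x\in K$, define
$$S_bf(x)=\Big(1-\int_x^{K_+}f\,\frac{|dq|}p\Big)^+,\qquad S_af(x)=\Big(1-\int_{K_-}^xf\,\frac{dp}q\Big)^+.$$
Both operators reverse order. We show that every solution of $\mu=S_b\nu$, $\nu=S_a\mu$ selects the same window. The explicit integration of Luckock's equation used here goes back to [4, 7].

**Lemma 5.1.** *Suppose $\mu=S_b\nu$ and $\nu=S_a\mu$. Put $y=\inf\{x\in K:\mu(x)>0\}$ and $z=\sup\{x\in K:\nu(x)>0\}$. Then*
$$y<x_W<z,\qquad q(y)=q(\kappa_b),\qquad p(z)=p(\kappa_a).$$
*If $\lambda_\pm$ are strictly monotone, then $(y,z)=(\kappa_b,\kappa_a)$ and (3.2) holds. If in addition $p(\kappa_b)$ and $q(\kappa_a)$ are not both zero, then the pair $(\mu,\nu)$ is unique.*

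*Proof.* Both functions are continuous and monotone, with $\mu(K_+-)=\nu(K_-+)=1$. Moreover $\nu=1$ on $(K_-,y]$ and $\mu=1$ on $[z,K_+)$. Hence $y<z$ and $\nu(y+)=\mu(z-)=1$.

On $(y,z)$ we have $p\,d\mu=-\nu\,dq$ and $q\,d\nu=-\mu\,dp$. So $p\mu+q\nu$ equals a constant $v$ there, and
$$v=q(y)+p(y)\mu(y+)=p(z)+q(z)\nu(z-).\tag{5.1}$$
If $y>K_-$, then $\mu(y)=0$ and $v=q(y)$. If $y=K_-$, then $v\ge q(K_-)$. Together with the symmetric statements, this gives
$$q(y)=\min\{v,q(K_-)\},\qquad p(z)=\min\{v,p(K_+)\}.\tag{5.2}$$

Suppose $y\ge x_W$. Then $v=q(y)\le v_0\le p(z)\le v$, so $p$ is constant on $[x_W,z]$. It follows that $\nu=1$ on $(y,z)$, and hence $z=K_+$. This contradicts strict monotonicity in the first case of Theorem 3.1, and contradicts (W) in the second, where $K=I$. Thus $y<x_W$, and symmetrically $x_W<z$. In particular $v\ge v_0$.

It remains to find $v$. On $(y,z)$,
$$d\Big(\frac\mu q\Big)=\frac{q\nu+p\mu}{pq^2}\,|dq|=v\,\frac{|dq|}{pq^2}.$$
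Integrate from $y$ and substitute $u=q$. This gives
$$\mu(x)=v\,q(x)\left(c_b+\int_{q(x)}^v\frac{du}{u^2\,p(x_b(u))}\right),\qquad y<x<z,\tag{5.3}$$
where the constant $c_b$ is as follows.

- If $y>K_-$, then $\mu(y)=0$ and $q(y)=v$, so $c_b=0$.
- If $y=K_-$ and $p(y)>0$, then (5.1) gives $\mu(y+)/q(y)=v\int_{q(y)}^v du/(u^2p(y))$. Since $x_b(u)=y$ for $u>q(y)$, again $c_b=0$.
- If $y=K_-$ and $p(y)=0$, then $v=q(K_-)$ and $c_b\ge0$. In this case $\Phi=\infty$ on $(v,\infty)$.

There is a symmetric formula for $\nu$, with a constant $c_a\ge0$. Add the two formulas at $x_W$, where $v_0(\mu+\nu)=v$. We obtain
$$\Phi(v)+c_b+c_a=v_0^{-2}.\tag{5.4}$$
The function $\Phi$ is strictly increasing where it is finite, and it is infinite beyond $v$ if $c_b+c_a>0$. So $\Phi(v)\le v_0^{-2}<\Phi(v')$ for every $v'>v$. That is, $v=v_*$. Now (5.2) gives $q(y)=q(\kappa_b)$ and $p(z)=p(\kappa_a)$.

Under strict monotonicity this identifies $y$ and $z$. If $p(\kappa_b)>0$ or $q(\kappa_a)>0$, then the corresponding constant $c_b$ or $c_a$ vanishes, and (5.4) determines the other. Then (5.3) and its counterpart determine $\mu$ and $\nu$. ∎

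## 6. Proof of Theorem 3.1

We work on the almost sure event on which the lemmas of Section 4 hold. Either $K=I$, or Lemma 4.4 shows that $\overline\mu=0$ below $K_-$ and $\overline\nu=0$ above $K_+$. Lemma 4.3 therefore says that, on $K$,
$$S_b\overline\nu\le\underline\mu\le\overline\mu\le S_b\underline\nu,\qquad S_a\overline\mu\le\underline\nu\le\overline\nu\le S_a\underline\mu .$$

The operator $S=S_bS_a$ preserves order, and these inequalities give $S\underline\mu\le\underline\mu$ and $\overline\mu\le S\overline\mu$. By induction,
$$S^n0\le\underline\mu\le\overline\mu\le S^n1 .$$
The sequences $S^n0$ and $S^n1$ are monotone. By dominated convergence, their limits $\mu^0$ and $\mu^1$ are fixed points of $S$. Put $\nu^i=S_a\mu^i$. Then
$$\mu^0\le\underline\mu\le\overline\mu\le\mu^1,\qquad \nu^1\le\underline\nu\le\overline\nu\le\nu^0.\tag{6.1}$$
Lemma 5.1 applies to both deterministic pairs $(\mu^i,\nu^i)$. Write $y^i=\inf\{x\in K:\mu^i(x)>0\}$, so that $q(y^0)=q(y^1)=q(\kappa_b)$.

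For $x\in K$ with $x>y^0$ we have $\underline\mu(x)>0$, so $\beta_t\le x$ at arbitrarily large times. Hence $\limsup q(\beta_t)\ge q(\kappa_b)$.

If $q(\kappa_b)=q(K_-)$, the reverse inequality follows from $\liminf\beta_t\ge K_-$. Otherwise, take any rational $y\in K$ with $q(y)>q(\kappa_b)$. Then $y<y^1$, and there is a rational $z\in(y,y^1)$ with $q(z)<q(y)$. By (6.1), $\overline\mu(z)=0$ and $\underline\nu(z)=1$. Lemma 4.2 gives $\beta_t>y$ eventually. Letting $q(y)$ decrease to $q(\kappa_b)$ proves the first half of (3.1), and the second is symmetric.

Now let $\lambda_\pm$ be strictly monotone. Then (3.1) says that $\liminf\beta_t=\kappa_b$ and $\limsup\alpha_t=\kappa_a$. For $x\in(\kappa_b,\kappa_a)$,
$$\overline\mu(x)\le\mu^1(x)=1-\int_x^{\kappa_a}\nu^1\,\frac{|dq|}p<1,$$
so $\limsup\beta_t\ge\kappa_a$. Symmetrically $\liminf\alpha_t\le\kappa_b$. Since $\beta_t<\alpha_t$, part (i) follows.

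Under the hypothesis of (ii), the two pairs in (6.1) coincide by Lemma 5.1. The explicit formulas are (5.3) and its counterpart, with $c_b=c_a=0$. ∎

### 6.1. Calculations for uniform prices

Let $I=(0,1)$, $\lambda_+(x)=x$ and $\lambda_-(x)=1-x$, so that $V_W=1/2$. With $\ell=1-2\rho$,
$$\Phi(v)=\frac2{\ell^2}\left(2-\frac\ell v+\log\frac v{\ell-v}\right),\qquad \ell/2\le v<\ell .$$
Let $\kappa\approx0.218$ solve $\log\frac{1-\kappa}\kappa=\frac1{1-\kappa}$. This is the known threshold for $\rho=0$ [3, 4, 8]. Then $v_*=\ell(1-\kappa)$, and
$$\kappa_b=1-\kappa_a=\rho+(1-2\rho)\kappa .$$
The window has width approximately $0.564(1-2\rho)$, so it closes linearly as $\rho\uparrow1/2$.

## 7. Recurrence

We adapt Swart's construction [7] of a Lyapunov function from linear functionals of the book. It extends to $\rho>0$ because, by (4.1), the drift of a linear functional depends on the model only through $p$ and $q$.

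*Proof of Theorem 3.2.* Put
$$g(x)=\int_x^{I_+}\frac{|dq|}{pq^2},\qquad h(x)=\int_{I_-}^x\frac{dp}{p^2q}.$$
Differentiation shows that $\Gamma=g+h+1/(pq)$ is constant. It also gives
$$d(qg)=-(\Gamma-h)\,|dq|,\qquad d\big(p(\Gamma-h)\big)=g\,dp.\tag{7.1}$$
Define $F_b=B[\Gamma-h]-A[g]$ and $F_a=A[\Gamma-g]-B[h]$, and let $\mathcal L$ be the generator of the book. Since $g(I_+)=0$,
$$\mathcal LF_b=\int_{I_-}^\alpha(\Gamma-h)\,|dq|+(qg)(\alpha)-\int_\beta^{I_+}g\,dp-\big(p(\Gamma-h)\big)(\beta)\,\mathbf 1\{B\ne0\}.$$
By (7.1), this reduces to
$$\mathcal LF_b=-\epsilon_b+C_b\mathbf 1\{B=0\},\qquad C_b=\Gamma p(I_-)>0.\tag{7.2}$$
The symmetric identity holds for $F_a$.

Suppose the model is positive recurrent. Then the book is empty for a positive long-run fraction of time. Integrate (7.2) up to the successive returns to the empty book, at which $F_b=0$. The martingale term is $o(t)$, so $\epsilon_b>0$. Likewise $\epsilon_a>0$.

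Conversely, suppose $\epsilon_b,\epsilon_a>0$. Let
$$c_0=\Gamma-g(I_-)-h(I_+)=\frac1{p(I_+)q(I_+)}-g(I_-)=\frac1{p(I_-)q(I_-)}-h(I_+).$$
If $p(I_+)\le q(I_-)$, then $\epsilon_b>0$ implies $c_0>0$. Otherwise $\epsilon_a>0$ implies $c_0>0$. Write $n=\max\{A(I),B(I)\}$. Then
$$\max(F_a,F_b)=\Gamma n-B[h]-A[g]\ge c_0n .$$

The jumps of $F_a$ and $F_b$ are bounded and occur at rate at most $\Lambda$. Also $F_b\le0$ when $B=0$, and $F_a\le0$ when $A=0$. It follows from (7.2) that, for small $u>0$, the function $V=e^{uF_a}+e^{uF_b}$ satisfies $\mathcal LV\le C-cV$. Hence its expectation is bounded in time.

Since $V\ge e^{uc_0n}$, there is an $N$ such that $n\le N$ with probability at least $1/2$ at every time. Market orders of both kinds have positive rates, so any such book is emptied in one unit of time with probability bounded below. The probability that the book is empty is therefore bounded below for $t\ge1$. By the elementary renewal theorem, the mean return time is finite. ∎

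In particular, assume (W) and strict monotonicity, and let $v>v_0$ be such that $x_b(v),x_a(v)\in K$. For the model obtained by restricting $\lambda_\pm$ to $[x_b(v),x_a(v)]$, we have $\Gamma=\Phi(v)+v_0^{-2}+(g(I_-)+h(I_+)-2\Phi(v))$, so that $c_0=v_0^{-2}-\Phi(v)$ and $\epsilon_b=\epsilon_a=vc_0$. This restricted model is thus positive recurrent exactly when its price interval lies strictly inside the competitive window.

## 8. The critical rate

In this section we assume the hypotheses of Theorem 3.3, and translate prices so that $x_W=0$. Then
$$p(x)=\sigma_+x+o(x),\qquad q(x)=-\sigma_-x+o(x),\qquad D_t=\max(\alpha_t,-\beta_t).$$
By Lemma 4.4, both quotes tend to $0$. So for $x>0$ the quantities
$$T(x)=\sup\{t:\alpha_t>x\},\qquad b(x)=\int_0^\infty\mathbf 1\{\beta_s>x\}\,ds,\qquad \nu_\infty(x),\qquad \mu_\infty(-x)$$
are almost surely finite. Here $\sup\emptyset=0$.

At a positive price, market makers add asks faster than they are executed. This is the mechanism that freezes the price in [5]. We need a quantitative form of it.

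**Lemma 8.1.** *For each $\delta>0$ there are $x_*,c>0$, independent of the initial book, such that*
$$\mathbb P\big(\mu_{T(e^\delta x)}(x)>hx^{-2}\big)\le2e^{-ch}\qquad(0<x\le x_*,\ h>0).$$
*Consequently, by symmetry, the total time during which $\beta_t<-e^\delta x$ and $\alpha_t\ge-x$ has expectation at most $Cx^{-2}$ for all small $x>0$.*

*Proof.* Let $J=(x,e^\delta x]$ and $\Delta=p(e^\delta x)-p(x)$. By (4.1), $A_t(J)\ge G_t+M_t$, where $M=M^a[\mathbf 1_J]$ and
$$G_t=\int_J\mu_t\,dp+\int_0^t|q(\alpha_s)|\,\mathbf 1\{\alpha_s\in J\}\,ds\ge\Delta\,\mu_t(x).$$
On $J$ we have $\lambda_-\le\rho$ and $|q(x)|\le|q|\le\rho$. Hence $\langle M\rangle_t\le2\rho\,G_t/|q(x)|$.

Apply (4.3) with $u=|q(x)|/(4\rho)$, and with $h'=\Delta h/(2x^2)$ in place of $h$. For small $x$ we have $uh'\ge ch$. So, outside an event of probability $2e^{-ch}$,
$$A_t(J)\ge\tfrac12\Delta\,\mu_t(x)-h'\quad\text{for all }t .$$
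If $\alpha_t>e^\delta x$, then $A_t(J)=0$, and hence $\mu_t(x)\le hx^{-2}$. ∎

### 8.1. Upper bound

**Lemma 8.2.** *Let $r_0=\min(\sigma_+/\sigma_-,1/2)$ and $\gamma>1/r_0-1$. Almost surely, $T(x)=O(x^{-1-\gamma})$ as $x\downarrow0$.*

*Proof.* Note that $\gamma>1$. Fix $\eta\in(0,\gamma-1)$, and $\epsilon\in(0,r_0/2)$ with $1-r_0+\epsilon\le\gamma(r_0-2\epsilon)$. Let $x_k=Le^{-\delta k}$. Choose first $\delta$ and then $L$ so small that, for all $k\ge1$,
$$|q(x_{k-1})|-p(x_{k+1})\le\sigma_-(1-r_0+\epsilon)x_k,\qquad |q(x_{k+1})|-\delta x_k\ge\sigma_-(1-\epsilon)x_k.\tag{8.1}$$
Write $T_k=T(x_k)$ and $M^k=M^b[\mathbf 1_{(x_{k+1},I_+)}]$. In this proof $C$ may be random.

By Lemma 8.1, (4.3) and the Borel–Cantelli lemma, almost surely
$$\mu_{T_k}(x_{k+1})\le Cx_k^{-2-\eta}\quad\text{for all }k,$$
$$|M^k_t|\le x_k^{-1-\eta}+\delta x_kt\quad\text{for all }t\text{ and all large }k .$$

Let $1\le j\le k$ and $s\in(T_{j-1},T_j]$. Then $\alpha_s\le x_{j-1}$, so the drift of the number of bids above $x_{k+1}$ is at most
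$$|q(x_{j-1})|-|q(x_{k+1})|-p(x_{j+1})+p(x_{j+1})\mathbf 1\{\beta_s\le x_{j+1}\}.$$
Summed over $j$, the integrals of the last term total at most $\sum_{j\le k}p(x_{j+1})\mu_{T_j}(x_{j+1})\le Cx_k^{-1-\eta}$. The initial book and the interval $[0,T_0]$ contribute at most $C$.

The number of bids above $x_{k+1}$ at time $T_k$ is nonnegative. So (8.1) gives, for large $k$,
$$(1-\epsilon)x_kT_k\le(1-r_0+\epsilon)\sum_{j=1}^kx_j(T_j-T_{j-1})+Cx_k^{-1-\eta}.$$
Put $y_k=x_kT_k$ and $Z_k=\sum_{j=1}^{k-1}y_j$. By summation by parts, the sum on the right is at most $y_k+\delta Z_k$. Therefore $y_k\le\gamma\delta Z_k+Cx_k^{-1-\eta}$, and
$$Z_{k+1}\le e^{\gamma\delta}Z_k+Ce^{(1+\eta)\delta k}.$$
As $1+\eta<\gamma$, we get $y_k\le Z_{k+1}=O(e^{\gamma\delta k})$. Thus $T_k=O(x_k^{-1-\gamma})$, and the lemma follows because $T$ is monotone. ∎

### 8.2. Lower bounds

**Lemma 8.3.** *For each $\epsilon\in(0,1/2)$, almost surely $D_t>t^{-1/2-\epsilon}$ at arbitrarily large times.*

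*Proof.* Put $d(s)=s^{-1/2-\epsilon}$. Let $N_t$ count the buy and sell orders that arrive at a time $s\le t$ with limit in $[-d(s),d(s)]$. This is a Poisson process with mean $O(t^{1/2-\epsilon})$, so $N_t=o(\sqrt t)$ almost surely.

Let $W_t$ be the number of market makers minus the number of sell orders with limit at most $0$, up to time $t$. Both streams have rate $\rho$, so $W$ is a symmetric simple random walk.

Suppose that $D_s\le d(s)$ for all large $s$. Then eventually every sell order with limit below $-d(s)$ removes a bid. Also, a buy order that joins the book at a large time $s$ and is later removed must have its limit in $[-d(s),d(s)]$. Up to a bounded error, the number of bids removed by time $t$ is therefore at most $N_t$ plus the number of market makers. Comparing the two counts gives $W_t\ge-2N_t-O(1)$. This contradicts $\liminf W_t/\sqrt t=-\infty$. ∎

When the slopes are sufficiently unequal, one moderate fluctuation of the price delays convergence at every smaller scale.

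**Lemma 8.4.** *Suppose $1<\gamma<\sigma_-/\sigma_+-1$. Then the event*
$$\mathcal E=\Big\{\liminf_{x\downarrow0}x^{1+\gamma}b(x)>0\Big\}$$
*has probability one.*

*Proof.* The event $\mathcal E$ is invariant under time shifts. By the Markov property and Lévy's zero–one law, it suffices to bound $\mathbb P(\mathcal E)$ below by a positive constant that does not depend on the initial book. In this proof $c$ and $C$ are deterministic, and depend neither on the initial book nor on the parameter $L$ below.

*Step 1: a long stay above a price propagates to lower prices.* Fix $\eta\in(0,\gamma-1)$. Let $x_k=Le^{-\delta k}$, where $0<L\le x_*$. The constants $\delta,x_*\in(0,1)$ will be chosen shortly. Write $b_k=b(x_k)$ and $M^k=M^b[\mathbf 1_{(x_k,L]}]$. Let $\mathcal G$ be the event that
$$|M^k_t|\le He^{\eta\delta k}/x_k+\delta x_k\langle M^k\rangle_t\qquad\text{for all }k\ge1,\ t\ge0 .$$
By (4.3), $\mathcal G$ fails with probability at most $2\sum_{k\ge1}\exp(-\delta He^{\eta\delta k})$. Given $\delta$, we choose $H$ to make this at most $1/4$.

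Eventually there are no bids in $(x_k,L]$. We may therefore let $t\to\infty$ in (4.1) for this interval. Since $\nu_\infty\ge b$, the arrival term $P_k=\int_{x_k}^L\nu_\infty\,|dq|$ satisfies
$$P_k\ge(q(x_1)-q(L))\,\nu_\infty(L)+\sum_{j=1}^{k-1}(q(x_{j+1})-q(x_j))\,b_j .$$
The depletion term is at most
$$\sum_{j=1}^kp(x_{j-1})(b_j-b_{j-1})\le p(x_{k-1})b_k+\sum_{j=1}^{k-1}(p(x_{j-1})-p(x_j))\,b_j .$$
Also $\langle M^k\rangle_\infty\le P_k+\Lambda b_k$. Put $y_j=x_jb_j$. On $\mathcal G$ we obtain
$$a_ky_k\ge\sum_{j=1}^{k-1}d_jy_j+cL\nu_\infty(L)-He^{(1+\eta)\delta k}/L,$$
where
$$a_k=\frac{p(x_{k-1})}{x_k}+\delta\Lambda,\qquad d_j=\frac{(1-\delta)(q(x_{j+1})-q(x_j))-(p(x_{j-1})-p(x_j))}{x_j}.$$

As $x_*\to0$, these coefficients converge uniformly to $\sigma_++O(\delta)$ and $\delta(\sigma_--\sigma_+)+O(\delta^2)$, respectively. Since $\gamma<\sigma_-/\sigma_+-1$, we can fix first $\delta$ and then $x_*$ so that $d_j/a_k\ge e^{\gamma\delta}-1$ for all $j,k$. Define
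$$Z_k=cL\nu_\infty(L)+(e^{\gamma\delta}-1)\sum_{j=1}^{k-1}y_j,$$
with $c$ sufficiently small. Then $y_k\ge Z_k-Ce^{(1+\eta)\delta k}/L$, and so
$$Z_{k+1}\ge e^{\gamma\delta}Z_k-Ce^{(1+\eta)\delta k}/L .$$
As $1+\eta<\gamma$, iteration gives $e^{-\gamma\delta k}Z_{k+1}\ge cL\nu_\infty(L)-C/L$. If the right-hand side is positive, then $\liminf e^{-\gamma\delta k}y_k>0$, and $\mathcal E$ occurs. We conclude that there is a constant $N$ such that, up to a null set,
$$\mathcal G\cap\{\nu_\infty(L)\ge N/L^2\}\subset\mathcal E\qquad\text{for every }L\le x_*.\tag{8.2}$$

*Step 2: such a stay has probability bounded below.* Since $\sigma_->2\sigma_+$, we may decrease $x_*$ so that $q(-x/2)\ge|p(-x)|$ for $0<x\le x_*$. We may also assume that the last statement of Lemma 8.1, with ratio $\sqrt2$ in place of $e^\delta$, holds for these $x$.

Put $\tau=2N/L^2$ and $\theta=N'L$, where the constant $N'$ will be chosen below. We take $L$ so small that $\theta\le1$. Define a law $\tilde{\mathbb P}$ by multiplying the intensity of buy orders with limit above $x_*$ by $1+\theta/\lambda_-(x_*)$ during $[0,\tau]$. The likelihood ratio has second moment
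$$R=\exp\big(\tau\theta^2/\lambda_-(x_*)\big)=\exp\big(2NN'^2/\lambda_-(x_*)\big),$$
which does not depend on $L$. By the Cauchy–Schwarz inequality,
$$\tilde{\mathbb P}(F)^2\le R\,\mathbb P(F)\quad\text{for every event }F.\tag{8.3}$$

Lemma 4.1 is unchanged under $\tilde{\mathbb P}$ for bids at prices up to $x_*$. Hence $\tilde{\mathbb P}(\mathcal G)\ge3/4$. The last statement of Lemma 8.1 also remains true under $\tilde{\mathbb P}$, with the same constant, because its proof uses only bids at negative prices.

Under $\tilde{\mathbb P}$, during $[0,\tau]$, the number of asks at prices up to $L$ has drift
$$(p(L)-p(\beta))^+-(q(\alpha)+\theta)\mathbf 1\{\alpha\le L\}\ \le\ CL+\big(p(\beta)^--q(\alpha)^+\big)^+-\theta\,\mathbf 1\{\alpha\le L\}.$$
This number is nonnegative at time $\tau$. So
$$\theta\int_0^\tau\mathbf 1\{\alpha_s\le L\}\,ds\le A_0(I)+CL\tau+|\tilde M_\tau|+\int_0^\tau\big(p(\beta_s)^--q(\alpha_s)^+\big)^+ds,\tag{8.4}$$
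where $\tilde M$ is a $\tilde{\mathbb P}$-martingale with $\tilde{\mathbb E}|\tilde M_\tau|\le\sqrt{(\Lambda+1)\tau}\le C/L$.

Put $\xi_j=2^{j/2}L$, and split the last integral in (8.4) according to the position of $\beta_s$.

- Times with $\beta_s\ge-\xi_1$ contribute at most $CL\tau\le C/L$.
- Times with $\beta_s<-x_*$ contribute at most $\rho\,\mu_\infty(-x_*)$.
- Otherwise $\beta_s\ge-x_*$ and $\beta_s\in[-\xi_{j+2},-\xi_{j+1})$ for some $j\ge0$. The integrand is then at most $C\xi_j$, and it vanishes unless $\alpha_s>\beta_s/2\ge-\xi_j$. By Lemma 8.1, these times contribute at most $\sum_jC/\xi_j\le C/L$ in $\tilde{\mathbb P}$-expectation.

None of these constants depends on $N'$. For fixed $N'$ and a fixed initial book, (8.3) shows that
$$\tilde{\mathbb P}\big(A_0(I)+\rho\,\mu_\infty(-x_*)>1/L\big)\to0\quad\text{as }L\to0 .$$
By Markov's inequality, there is thus a constant $C_1$, independent of $N'$ and of the initial book, with the following property. For all sufficiently small $L$, the right-hand side of (8.4) is at most $C_1/L$ with $\tilde{\mathbb P}$-probability at least $3/4$.

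Take $N'=C_1/N$. On the event just described, the lowest ask spends time at most $N/L^2=\tau/2$ at or below $L$ during $[0,\tau]$. Hence $\nu_\infty(L)\ge N/L^2$. By (8.2), $\tilde{\mathbb P}(\mathcal E)\ge1/2$. Then (8.3) gives $\mathbb P(\mathcal E)\ge1/(4R)$, as required. ∎

*Proof of Theorem 3.3.* Lemma 8.2 gives $\alpha_t^+=O(t^{-1/(1+\gamma)})$ for every $\gamma>1/r_0-1$. Together with the symmetric bound on $\beta_t^-$, this proves that the upper limit in the theorem is at most the stated value. Lemma 8.3 shows that it is at least $-1/2$.

It remains to treat $\sigma_->2\sigma_+$, since the case $\sigma_+>2\sigma_-$ is symmetric. Take $\gamma$ as in Lemma 8.4. Almost surely there is $c>0$ such that, for every small $x>0$, we have $\beta_t>x$ at some time $t\ge cx^{-1-\gamma}$. At such a time $D_t\ge(c/t)^{1/(1+\gamma)}$. Letting $\gamma$ increase to $\sigma_-/\sigma_+-1$ gives the lower bound $-\sigma_+/\sigma_-$. ∎

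## 9. Discussion and future work

For strictly monotone demand and supply, Theorem 3.1 and the convergence theorem of [5] together describe the whole range of market-making rates. Below $V_W$ the quotes oscillate over a deterministic window. At $V_W$ they converge to the Walrasian price, and above $V_W$ they converge to a random price. Theorem 3.3 shows that convergence at the critical rate can have an arbitrarily small exponent if supply and demand respond very differently to price.

Some finer questions remain open. Theorem 3.1(ii) concerns time averages, and we have not proved convergence in law of the book inside the window. Theorem 3.3 identifies the exponent but no further corrections. When one slope exceeds twice the other, it would be interesting to know whether the rescaled quotes have an almost sure limit.

One could also let the rate of market makers depend on the price. The proof of Lemma 4.3 allows this wherever the net depletion rates stay positive, but the conservation law in Lemma 5.1 is then lost. We do not know whether the window must still be deterministic.
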